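\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\dl}{[\![}
\newcommand{\dr}{]\!]}
\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{statement}[1]
  {\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newenvironment{rem}{\par\medskip\noindent{\it Remark.}\ }{\par\medskip}

\title[Convergence of formal CR maps]{An elementary proof of the
convergence of formal CR equivalences between minimal holomorphically
nondegenerate hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S1. Introduction and statement of the results}

\sub{1.1. Main theorem}
This note gives a short proof of the following theorem of Merker [10]
and Mir [11]. Convergence is obtained from the implicit function
theorem and Cauchy's inequalities alone.

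\begin{statement}{Theorem 1.2}
Let $(M,p)$ and $(M',p')$ be formally equivalent germs of minimal real
analytic hypersurfaces in $\C^n$, $n\ge2$. Then all invertible formal
CR mappings $h\colon(M,p)\to(M',p')$ converge if and only if $(M',p')$
is holomorphically nondegenerate.
\end{statement}

\noindent
Here $(M,p)$ is \emph{minimal} if it contains no germ of a complex
hypersurface through $p$. Following Stanton [13], $(M',p')$ is
\emph{holomorphically nondegenerate} if no nonzero germ at $p'$ of a
holomorphic vector field is tangent to $M'$. Two germs are
\emph{formally equivalent} if there is at least one invertible formal
CR mapping between them (see \S2.4).

\sub{1.3. Brief history}
Chern and Moser [6] proved convergence for Levi nondegenerate
hypersurfaces. Baouendi, Ebenfelt and Rothschild treated the finitely
nondegenerate case [2] and the essentially finite case [3]. After
[10,11], Baouendi, Mir and Rothschild [4] extended Theorem~1.2 to
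arbitrary codimension. Suny\'e [14] gave a simpler proof of that
extension, valid for all maps whose Jacobian is not identically zero.
Without minimality, formal equivalences may diverge, as Kossovskiy and
Shafikov showed [8]. Later developments are surveyed in [9].

The proofs in [4,10,11,14] follow a common plan. They differentiate the
mapping identity to all orders, prove that all jets of $h$, or of its
reflection function, converge along the first Segre set, and pass to
higher Segre sets. Each of them depends on Artin's approximation
theorem [1], and [10,11] also use the theorem of Gabrielov and
Eakin--Harris [7]. The proof below uses neither theorem, and it needs
no jets, no reflection function and no induction on Segre sets.

\sub{1.4. Necessity}
The ``only if'' part comes from the following known fact (see [2] and
[10]), which we prove at the end of \S4.

\begin{statement}{Proposition 1.5}
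A holomorphically degenerate germ $(M',p')$ admits a divergent
invertible formal CR self-mapping $H$.
\end{statement}

\noindent
Indeed, if $h\colon(M,p)\to(M',p')$ is an invertible formal CR mapping,
so is $H\circ h$. These two cannot both converge, because
$H=(H\circ h)\circ h^{-1}$.

\sub{1.6. Summary of the proof}
Let $\rho,\rho'$ be the complexified defining functions, and let
$\delta_s(w,z)=(sw,s^mz)$ be a suitable weighted dilation of
$\C^{n-1}\times\C$. By minimality, for $t$ in some open set, the Segre
variety $\{\tau:\rho(\delta_st,\tau)=0\}$ contains many points of the
form $\delta_{s^2}\tau(t,s)$. They are much closer to the origin than
$\delta_st$ is. Taking $n$ of them, we get
\[
\rho'\bigl(h(\delta_st),\,\bar h(\delta_{s^2}\tau^j(t,s))\bigr)=0,
\qquad j=1,\dots,n. \tag{1.7}
\]
By holomorphic nondegeneracy, the points can be chosen so that these
$n$ equations have nonzero Jacobian in the unknown $h(\delta_st)$.
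Hence (1.7) expresses $h$ at scale $s$ in terms of $\bar h$ at scale
$s^2$. For such an equation, one induction with Cauchy's inequality
bounds all the Taylor coefficients. We draw the consequences of the two
hypotheses in \S3, prove the bound in \S4, and conclude in \S5.

\sub{1.8. Sources of the method}
Locating $h(t)$ in an intersection of Segre varieties is an idea from
the reflection principle of Webster [16]; see also Zaitsev [17].
Weighted dilations are a standard tool at points of finite type.
Equations relating $y(s)$ to $y(s^2)$ are called Mahler equations. The
convergence of their formal solutions is a known phenomenon: see
B\'ezivin [5], and [12, Lemma~4] for a short proof in the linear case.
Our Theorem~4.2 is a variant in several variables. Its first step,
truncating the solution to deal with a Jacobian that vanishes to finite
order, is the device behind Tougeron's implicit function theorem [15].
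What appears to be new is the use of the two scales $s$ and $s^2$,
which turns the mapping identity into a Mahler equation. No result from
these works is assumed below.

\section*{\S2. Preliminaries and notations}

\sub{2.1. Defining equations}
We take $p=p'=0$ and write $|\cdot|$ for the maximum norm. A bar over a
power series conjugates its coefficients. Let $\rho(t,\bar t)$ be a
real-valued analytic defining function of $M$, and let
$\cM=\{(t,\tau):\rho(t,\tau)=0\}$ be the complexification of $M$.

Choose coordinates $t=(w,z)\in\C^{n-1}\times\C$ in which the smooth
complex hypersurface $\{\rho(t,0)=0\}$ is $\{z=0\}$, and split
$\tau=(\zeta,\xi)$ accordingly. Then $\rho_z(0)$ and its conjugate
$\rho_\xi(0)$ are nonzero. So $\cM$ is a graph
\[
\xi=Q(\zeta,t)=Q(\zeta,w,z), \tag{2.2}
\]
where $Q$ is holomorphic in a polydisc about $0$ and satisfies
\[
Q(0,w,0)\equiv0,\qquad Q_z(0)\ne0. \tag{2.3}
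\]
We use the same notations, with primes, for $M'$. A holomorphic vector
field $L'=\sum a_i(t')\,\partial/\partial t'_i$ is tangent to $M'$
exactly when $L'\rho'$ is a multiple of $\rho'$.

\sub{2.4. Complexification of the map}
A \emph{formal CR mapping} $(M,0)\to(M',0)$ is an element
$h\in\C\dl t\dr^n$ with $h(0)=0$ such that $\rho'(h(t),\bar h(\tau))$
is a multiple of $\rho(t,\tau)$ in $\C\dl t,\tau\dr$. It is
\emph{invertible} if $\det(\partial h/\partial t)(0)\ne0$. Let $g$
consist of the first $n-1$ components of $h$, and put
$G(\zeta,t)=\bar g(\zeta,Q(\zeta,t))$. The mapping identity then reads
\[
\bar h(\zeta,Q(\zeta,t))=
\bigl(G(\zeta,t),\,Q'(G(\zeta,t),h(t))\bigr). \tag{2.5}
\]
Suppose that $h$ is invertible, and set $t=0$. The left side has rank
$n-1$ in $\zeta$ at the origin, and the right side factors through
$G(\zeta,0)$. Therefore
\[
\det G_\zeta(0)\ne0. \tag{2.6}
\]

\sub{2.7. Dilations}
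Given an integer $m\ge1$, put $\delta_s(w,z)=(sw,s^mz)$. Every formal
map $h$ with $h(0)=0$ decomposes as $h=\sum_{k\ge1}h_k$, where
$h_k(\delta_st)=s^kh_k(t)$. Each $h_k$ is a polynomial map, and its
monomials $t^\alpha$ satisfy $|\alpha|\le k\le m|\alpha|$.

We shall compute in the ring $\cO(U)\dl s\dr$ of formal series in $s$
with coefficients holomorphic on a polydisc $U\subset\C^n$. This
polydisc need not contain the origin. A holomorphic function of $(t,s)$
is identified with its expansion in $s$. Elements of this ring that are
divisible by $s$ may be substituted into any identity between formal
power series. For instance, $h(\delta_st)=\sum h_k(t)s^k$.

\section*{\S3. Minimality and holomorphic nondegeneracy}

\sub{3.1. Points at two scales}
Each hypothesis is used once. Minimality gives the following.

\begin{statement}{Lemma 3.2}
Let $(M,0)$ be minimal. There are an integer $m\ge1$, a polydisc
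$U\subset\C^n$, a disc $S\subset\C$ about $0$, and holomorphic maps
$\lambda(t,s)\in\C^{n-1}$ and $\mu(t,s,v)\in\C$, defined for
$(t,s)\in U\times S$ and $v\in\C^{n-1}$, $|v|<1$, such that
\[
\bigl(\delta_st,\ \delta_{s^2}\tau_v(t,s)\bigr)\in\cM,
\quad\text{where}\quad
\tau_v(t,s)=\bigl(\lambda(t,s)+s^mv,\ \mu(t,s,v)\bigr). \tag{3.3}
\]
\end{statement}

\begin{proof}
If $Q(\zeta,w,0)$ vanished identically, then
$M=\{\bar z=Q(\bar w,w,z)\}$ would contain $\{z=0\}$. So there are an
integer $m\ge1$ and a polynomial $P\ne0$ with
\[
Q(s^2\zeta,sw,0)=s^mP(\zeta,w)+O(s^{m+1}).
\]
With this $m$, the function
$q(\zeta,t,s)=s^{-m}Q(s^2\zeta,\delta_st)$ is holomorphic in a
neighborhood of $\{s=0\}$, and
\[
q(\zeta,t,0)=P(\zeta,w)+Q_z(0)\,z.
\]
By (2.3), $P(0,w)\equiv0$. As $P\neq0$, some derivative
$\partial P/\partial\zeta_i$ is nonzero at some point $(\zeta^*,w^*)$.
Since $Q_z(0)\ne0$, there is a $z^*$ with $q(\zeta^*,w^*,z^*,0)=0$.
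Near this point, we solve $q=0$ for $\zeta_i$ by the implicit function
theorem, keeping the other components of $\zeta$ fixed. This gives a
holomorphic map $\lambda$ with $q(\lambda(t,s),t,s)\equiv0$.
Consequently
\[
\mu(t,s,v):=s^{-m}\,q(\lambda(t,s)+s^mv,\,t,\,s)
\]
is holomorphic for $t$ near $(w^*,z^*)$, $s$ near $0$ and $|v|<1$. By
construction $Q(s^2(\lambda+s^mv),\delta_st)=s^{2m}\mu$, which is
(3.3).
\end{proof}

\begin{rem}
For the hypersurface $\operatorname{Im}z=|w|^2$ in $\C^2$, we have
$Q=z-2i\zeta w$, $m=3$, $\lambda=z/(2iw)$ and $\mu=-2iwv$.
\end{rem}

\sub{3.4. A determinant}
Holomorphic nondegeneracy implies that $n$ generic Segre varieties
through a generic point meet transversally there.

\begin{statement}{Lemma 3.5}
If $(M',0)$ is holomorphically nondegenerate, then
\[
D(t',\zeta^1,\dots,\zeta^n):=
\det\Bigl(\frac{\partial Q'}{\partial t'_i}(\zeta^j,t')
\Bigr)_{1\le j,i\le n}\not\equiv0,
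\]
where $\zeta^1,\dots,\zeta^n$ are independent variables in $\C^{n-1}$.
\end{statement}

\begin{proof}
Let $D_k$ be the upper left $k\times k$ minor, with $D_0=1$. Suppose
that $D_n\equiv0$, and take the least $k$ with $D_k\equiv0$. Fix
$\zeta^1,\dots,\zeta^{k-1}$ near $0$ so that $D_{k-1}\not\equiv0$ as a
function of $t'$. Expanding $D_k$ along its last row gives
\[
\sum_{i\le k}a_i(t')\,\frac{\partial Q'}{\partial t'_i}(\zeta^k,t')
\equiv0,
\]
with the $a_i$ holomorphic near $0$ and $a_k=D_{k-1}\not\equiv0$. The
nonzero field $\sum a_i\,\partial/\partial t'_i$ thus annihilates
$\xi'-Q'(\zeta',t')$. It is therefore tangent to $M'$, a contradiction.
\end{proof}

\section*{\S4. Formal versus analytic}

\sub{4.1. A convergence criterion}
The following statement involves no CR geometry. The integer $m\ge1$
defining $\delta_s$ is arbitrary.

\begin{statement}{Theorem 4.2}
Let $U\subset\C^n$ be a polydisc, $S$ a disc about $0$, and
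$\tau^1,\dots,\tau^n\colon U\times S\to\C^n$ holomorphic maps. Let
$h\in\C\dl t\dr^n$ with $h(0)=0$, and put
\[
Y=h(\delta_st),\qquad
X=\bigl(\bar h(\delta_{s^2}\tau^j(t,s))\bigr)_{1\le j\le n}.
\]
Suppose that $F(y,x)$ is a $\C^n$-valued holomorphic map near the
origin of $\C^n\times(\C^n)^n$ such that, in $\cO(U)\dl s\dr$,
\[
F(Y,X)=0\qquad\text{and}\qquad\det F_y(Y,X)\ne0.
\]
Then $h$ converges.
\end{statement}

\begin{proof}
\emph{First step: solving for the tail of $h$.}
Write $\det F_y(Y,X)=c(t)s^{N-1}+O(s^N)$ with $N\ge1$ and
$c\not\equiv0$. Fix $t^0\in U$ with $c(t^0)\ne0$; from now on we shrink
$U$ about $t^0$ as needed. Split $Y=Y_0+s^N\eta$ and
$X=X_0+s^{2N}\chi$, where
\[
\eta=\sum_{k\ge1}h_{N+k}(t)\,s^k,\qquad
\chi=\Bigl(\,\sum_{k\ge1}\bar h_{N+k}(\tau^j(t,s))\,s^{2k}
\Bigr)_{1\le j\le n}. \tag{4.3}
\]
The terms $Y_0$ and $X_0$ involve only $h_1,\dots,h_N$. They are
holomorphic in $(t,s)$ and vanish for $s=0$. By Taylor's formula,
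\[
F(Y_0+s^Ny,\,X_0+s^{2N}x)=B(t,s)+s^NA(t,s)\,y+s^{2N}E(t,s,y,x),
\]
where $B=F(Y_0,X_0)$, $A=F_y(Y_0,X_0)$, and $E$ is holomorphic near
$(t^0,0,0,0)$. Since $A\equiv F_y(Y,X)$ modulo $s^N$, we have
$\det A=s^{N-1}(c(t)+O(s))$. By Cramer's rule, $s^{N-1}A^{-1}$ is
holomorphic near $(t^0,0)$. Substitute $(y,x)=(\eta,\chi)$ and multiply
by $s^{-N-1}A^{-1}$:
\[
s^{-1}\eta=-s^{-N-1}A^{-1}B-s^{N-1}A^{-1}E(t,s,\eta,\chi).
\]
The term $s^{-N-1}A^{-1}B$ is a holomorphic map divided by $s^{2N}$.
The other two terms contain no negative power of $s$, so this one is
holomorphic. Thus $\eta=s\,\Phi(t,s,\eta,\chi)$ with $\Phi$ holomorphic
near $(t^0,0,0,0)$.

By the implicit function theorem, the equation $y=s\,\Phi(t,s,y,x)$ has
a holomorphic solution $y=\Psi(t,s,x)$ near $(t^0,0,0)$, which vanishes
for $s=0$. Both $\eta$ and $\Psi(t,s,\chi)$ are divisible by $s$ and
solve $y=s\,\Phi(t,s,y,\chi)$. Two such solutions that agree modulo
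$s^k$ also agree modulo $s^{k+1}$. Hence
\[
\eta=\Psi(t,s,\chi). \tag{4.4}
\]

\emph{Second step: Cauchy's inequalities.}
Choose $\varepsilon>0$ so that, with
$K=\{|t-t^0|\le\varepsilon\}$, the maps $\Psi$ and $\tau^j$ are
holomorphic near the compact set
\[
t\in K,\qquad |s|\le\varepsilon,\qquad |x|\le\varepsilon,
\]
and $|\Psi|\le1$ on it. Let $R\ge1$ bound all the $|\tau^j|$ on this
set. Write $\|\cdot\|$ for the supremum on $K$.

Expand a polynomial $\pi$ of degree at most $d$ at $t^0$ and apply
Cauchy's inequalities on $K$. With $b=(R+|t^0|)/\varepsilon$, this
gives
\[
\sup_{|t|\le R}|\pi|\le\sum_{|\alpha|\le d}b^{|\alpha|}\,\|\pi\|
\le(1+nb)^d\,\|\pi\|.
\]
So, with $C=(1+nb)^{N+1}$,
\[
\sup_{|t|\le R}|\bar h_{N+k}|=\sup_{|t|\le R}|h_{N+k}|
\le C^k\,\|h_{N+k}\|\qquad(k\ge1). \tag{4.5}
\]
Fix $r\in(0,\varepsilon]$ so small that
$\sum_{i\ge1}(Cr)^i\le\varepsilon$. We claim that
\[
\|h_{N+k}\|\le r^{-k}\qquad(k\ge1). \tag{4.6}
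\]
Let $k\geq1$ and assume (4.6) for all indices $i<k$. Let $\tilde\chi$
be the sum of the terms of index $i<k$ in the series (4.3) for $\chi$,
so that $\tilde\chi=0$ if $k=1$. It is holomorphic, and for $t\in K$
and $|s|\le r$, (4.5) gives
\[
|\tilde\chi(t,s)|\le\sum_{1\le i<k}C^i\,r^{-i}\,r^{2i}\le\varepsilon.
\]
Thus $\Psi(t,s,\tilde\chi(t,s))$ is holomorphic and bounded by $1$ for
$t\in K$ and $|s|\le r$. Moreover $\chi-\tilde\chi$ is divisible by
$s^{2k}$, and $2k>k$. By (4.4), the coefficient of $s^k$ in
$\Psi(t,s,\tilde\chi)$ is therefore $h_{N+k}(t)$. Cauchy's inequality
on the circle $|s|=r$ yields (4.6) for the index $k$, and the claim is
proved.

By (4.5) and (4.6), $|h_{N+k}|\le(C/r)^k$ on the unit polydisc. The
coefficient of each monomial $t^\alpha$ of $h_{N+k}$ is then at most
$(C/r)^k\le(C/r)^{m|\alpha|}$ in norm. So $h$ converges.
\end{proof}

\sub{4.7. Divergent self-mappings}
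For Proposition~1.5 we use the usual construction, in which one follows
a tangent holomorphic vector field for a formal time.

\begin{proof}[Proof of Proposition 1.5]
We drop the primes. Let $L=\sum a_i(t)\,\partial/\partial t_i\ne0$ be
tangent to $M$, and let $\varphi(u,t)$ be its holomorphic flow. As
$L\rho$ is a multiple of $\rho$, the function
$u\mapsto\rho(\varphi(u,t),\tau)$ solves a homogeneous linear
differential equation. So it is a holomorphic multiple of its initial
value $\rho(t,\tau)$. For any formal series
$\varpi=\sum_{k\ge2}c_kt_1^k$, put
\[
H(t)=\varphi(\varpi(t),t)=t+O(|t|^2).
\]
Then $\rho(H(t),\tau)$ is a multiple of $\rho(t,\tau)$. Since $\rho$ is
real, so is $\rho(t,\bar H(\tau))$. Combining the two, so is
$\rho(H(t),\bar H(\tau))$. Thus $H$ is an invertible formal CR
self-mapping.

Let $a^*$ be the lowest nonzero homogeneous part of
$a=(a_1,\dots,a_n)$, and let $e$ be its degree. For $u=O(|t|^2)$ we
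have $\partial_u\varphi(u,t)=a(\varphi(u,t))=a^*(t)+O(|t|^{e+1})$.
Integrating in $u$ gives
\[
H(t)=\varphi\Bigl(\,\sum_{2\le i<k}c_it_1^i,\ t\Bigr)
+c_k\,t_1^k\,a^*(t)+O(|t|^{k+e+1})\qquad(k\ge2).
\]
We can therefore choose $c_2,c_3,\dots$ in turn so that, for every
$k\ge2$, some coefficient of degree $k+e$ in $H$ has modulus at least
$k!$. This $H$ diverges.
\end{proof}

\section*{\S5. Convergence of the mapping}

\sub{5.1. The functional equation}
It remains to prove the ``if'' part of Theorem~1.2. Let $(M,0)$ be
minimal, $(M',0)$ holomorphically nondegenerate, and $h$ an invertible
formal CR mapping. Take $m$, $U$, $S$ and $\tau_v$ from Lemma~3.2. For
$v^1,\dots,v^n\in\C^{n-1}$ with $|v^j|<1$, put $\tau^j=\tau_{v^j}$, and
define $Y$ and $X$ as in Theorem~4.2. Set
\[
F(y,x)=\bigl(Q'(\zeta^j,y)-\xi^j\bigr)_{1\le j\le n},
\qquad x=(\zeta^j,\xi^j)_{1\le j\le n}.
\]
By (3.3) and (2.5), $F(Y,X)=0$. By Theorem~4.2, the convergence of $h$
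now follows from the next lemma.

\begin{statement}{Lemma 5.2}
For a suitable choice of $v^1,\dots,v^n$, we have $\det F_y(Y,X)\ne0$.
\end{statement}

\begin{proof}
Consider the formal series
\[
\Delta(t,\zeta^1,\dots,\zeta^n)=
D\bigl(h(t),G(\zeta^1,t),\dots,G(\zeta^n,t)\bigr). \tag{5.3}
\]
The map substituted into $D$ has a block triangular Jacobian matrix,
which is invertible at the origin by (2.6) and the invertibility of
$h$. So $\Delta\ne0$ by Lemma~3.5. By (3.3) and the definition of $G$,
\[
\det F_y(Y,X)=\Delta\bigl(\delta_st,\ s^2(\lambda+s^mv^1),\dots,
s^2(\lambda+s^mv^n)\bigr). \tag{5.4}
\]
With new variables $u=(u^1,\dots,u^n)\in(\C^{n-1})^n$, expand
\[
\Delta\bigl(\delta_st,\ s^2(\lambda+u^1),\dots,s^2(\lambda+u^n)\bigr)
=\sum_{k,\alpha}c_{k,\alpha}(t)\,s^ku^\alpha, \tag{5.5}
\]
where finitely many $\alpha$ occur for each $k$. Give $w$, $z$ and the
$\zeta^j$ the weights $1$, $m$ and $2$. Let the polynomial
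$\Delta_0\ne0$ be the part of $\Delta$ of lowest weight, say $k_0$. The
coefficient of $s^{k_0}$ in (5.5) is
\[
\Delta_0\bigl(t,\ \lambda(t,0)+u^1,\dots,\lambda(t,0)+u^n\bigr).
\]
It is not identically zero, because its argument fills the open set
$U\times(\C^{n-1})^n$. So some $c_{k,\alpha}$ is nonzero.

The series (5.4) is obtained from (5.5) by putting $u=s^mv$, where
$v=(v^1,\dots,v^n)$. This sends distinct monomials $s^ku^\alpha$ to
distinct monomials $s^{k+m|\alpha|}v^\alpha$, so nothing cancels. The
coefficient of some power of $s$ in (5.4) is therefore a nonzero
polynomial in $v$ with coefficients in $\cO(U)$. Any $v$ with $|v|<1$
at which it does not vanish will do. This proves Lemma~5.2, and with it
Theorem~1.2.
\end{proof}

\begin{rem}
The minimality of $M'$ was not used, and the invertibility of $h$
served only to show that the series (5.3) is nonzero.
\end{rem}

\end{document}
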